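\documentclass{amsart}
\usepackage{amssymb,amsfonts,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\X}{{\mathbb{X}}}
\newcommand{\QQ}{{\mathbb{Q}}}
\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\PP}{{\mathbb{P}}}
\newcommand{\OO}{{\mathcal{O}}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\Rt}{{\widetilde{R}}}
\newcommand{\KK}{\mathrm{K}}
\def\epsilon{{\varepsilon}}
\let\To=\longrightarrow
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\HF}{HF}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Zero-dimensional Schemes and Geller's Conjecture]
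{Differentials of Zero-dimensional Schemes\\ and Geller's Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Geller's conjecture says that the local ring~$\OO$ of a point on a curve is
regular if $\KK_2(\OO)$ injects into $\KK_2$ of its total ring of quotients.
We disprove it in characteristic zero. For the cone over a reduced
0-dimensional projective scheme, we embed the coordinate ring into its truncated
integral closure and compute the kernel on~$\KK_2$ from the induced map of
absolute K\"ahler differentials. For 16 generic self-associated points
in~$\PP^7$, the module of absolute differentials turns out to be torsion-free.
This yields counterexamples which are local domains essentially of finite type
over any given field of characteristic zero, a counterexample which is a union
of 16 lines in~$\CC^8$, and a counterexample to Krishna's Artinian Geller
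Conjecture. Finally, we show that the conjecture becomes true if $\KK_2$ is
replaced by $\KK_{d+2}$, where $d<\infty$ is the transcendence degree of the
residue field over~$\QQ$.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

If $\OO$ is a regular local ring which is essentially of finite type over a
field, then all its algebraic K-groups inject into those of its field of
quotients. This is part of Gersten's conjecture, proved by Quillen
in~\cite{Qui}. In dimension one, the following converse goes back to
Geller~\cite{Gel}. Here $Q(\OO)$ denotes the total ring of quotients.

\medskip
\noindent{\bf Geller's Conjecture.} {\it Let $\OO$ be a 1-dimensional local
domain which is essentially of finite type over a field. If
$\KK_2(\OO)\to\KK_2(Q(\OO))$ is injective, then $\OO$ is regular.}
\medskip

The same question is asked for reduced local rings. The first evidence came from
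seminormal rings and from the cusp (see~\cite{Gel} and its appendix by Dennis
and Sherman). In characteristic zero, Krishna~\cite{Kri} verified further cases
by relating the conjecture to Berger's conjecture on the torsion of differential
modules. He also proposed an Artinian version modelled on~\cite{CGW}.
Morrow~\cite{Mor1} proved the conjecture for rings of positive characteristic
with perfect residue field.

In this paper we show that Geller's conjecture and its Artinian version are false
in characteristic zero. Our method comes from the work of Kreuzer, Linh, and
Long~\cite{KLL} on 0-dimensional schemes~$\X$ in~$\PP^n$ over a field~$K$. They
embed the homogeneous coordinate ring~$R$ into its truncated integral
closure~$\Rt$, compare the two modules of differentials over~$K$, and control the
kernel by means of the Euler form. We carry out this comparison over~$\QQ$
instead. The comparison map then has a second component which records how the
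points of~$\X$ move under the derivations of~$K$, and this component can be
injective on the kernel of the first.

Section~2 fixes the notation for $R$, for $\Rt=S[t]$, and for the local
ring~$\OO$ at the vertex of the cone over~$\X$. In Section~3 we construct a map
$$
\kappa:\; U \To (\Rt/R)\otimes_K\Omega^1_{K/\QQ}
$$
on the Koszul submodule~$U$ of $\Omega^1_{R/K}$ whose kernel is isomorphic to the
torsion submodule of $\Omega^1_{R/\QQ}$ (see Prop.~\ref{prop:kappa}).
In Section~4 we deduce the formula
$$
\Ker\bigl(\KK_2(\OO)\to\KK_2(Q(\OO))\bigr)\;\cong\;
\Ker\bigl(\KK_2(K)\to\KK_2(S)\bigr)\;\oplus\;\Ker(\kappa)
$$
(see Thm.~\ref{thm:kernel}). The passage from Artinian quotients to~$\OO$ follows
the pro-excision method of~\cite{Kri} and~\cite{Mor1}. For the graded ring itself,
a connection between $\KK_2$ and the torsion of absolute differentials is known
from~\cite{GRW} and~\cite{CHWW}.

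The heart of the paper is Section~5. For $2m$ self-associated points
in~$\PP^{m-1}$, the space~$U_2$ has dimension $\binom{m}{2}$. This is also the
dimension of the variety of Lagrangian subspaces which parametrizes such point
sets, and at its generic point $\kappa$ is injective on~$U_2$. For $m=8$, a
calculation in the Fano plane shows that $U$ has no other homogeneous components
(see Props.~\ref{prop:Fano} and~\ref{prop:generic}). Cones over self-associated
points were used by Stevens~\cite{Ste} as examples of non-smoothable Gorenstein
curves.

In Section~6 we choose the fields so that the first summand in the above formula
vanishes as well. This gives local domains which violate Geller's conjecture,
and a reduced complex curve which violates it (see Thm.~\ref{thm:main}). A complex
algebra of dimension~24 disproves the Artinian version
(see Cor.~\ref{cor:AGC}). Our domains have residue fields which are not
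algebraically closed. The special case of closed points on irreducible curves
over an algebraically closed field is not decided here.

Section~7 contains a corrected form of the conjecture. If the residue field has
finite transcendence degree~$d$ over~$\QQ$, then injectivity on $\KK_{d+2}$
characterizes regularity. For an arbitrary residue field of characteristic zero,
injectivity on all K-groups does (see Thm.~\ref{thm:converse}).

All rings are commutative, and no computer calculations are used. For
0-dimensional schemes we follow the notation of~\cite{KLL}, and for K\"ahler
differentials we refer to~\cite{Kun}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Cones over Zero-Dimensional Schemes}\label{sec:cones}

Let $K$ be a field of characteristic zero, let $\X$ be a reduced 0-dimensional
subscheme of~$\PP^n_K$, and let $R=K[X_0,\dots,X_n]/I_\X$ be its homogeneous
coordinate ring, with homogeneous maximal ideal~$\m$. We assume that $\X$ does
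not lie in a hyperplane. The affine coordinate ring of~$\X$ is an \'etale
$K$-algebra, i.e., a product $S=L_1\times\cdots\times L_s$ of finite extension
fields of~$K$.

By \cite{KLL}, Proposition~2.6, the ring~$R$ is a graded subring of its
{\bf truncated integral closure} $\Rt=S[t]$, and we have $R_i=St^i$ for all
$i\ge r_\X$, where $r_\X$ is the regularity index of~$\X$. We write $R_1=Vt$
with a $K$-subspace $V\subseteq S$. Then $R_i=V^it^i$, where $V^i$ is the span of
the products of $i$ elements of~$V$. Our examples will be specified by the
pair $(S,V)$.

\begin{remark}\label{rem:SV}
Let $S$ be an \'etale $K$-algebra and $V\subseteq S$ a subspace with $V^r=S$ for
some $r\ge1$. Then $VS=S$, and hence $V^i=S$ for all $i\ge r$. Thus the reduced
standard graded algebra $R=K[Vt]\subseteq S[t]$ is the homogeneous coordinate
ring of an embedding of $\Spec(S)$ into a projective space. As $K$ is infinite,
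$V$ contains a unit~$v$ of~$S$. The linear form $vt$ is a non-zerodivisor of~$R$,
and $R_{vt}=S[t,t^{-1}]$. In particular, $S[t]$ is the truncated integral closure
of~$R$. Multiplying $V$ by a unit of~$S$ does not change~$R$ up to isomorphism.
\end{remark}

\begin{definition}
The ring $\OO=R_\m$ is called the {\bf vertex ring} of~$\X$. For $N\ge1$, the
graded rings $A_N=R/R_{\ge N}$ and $B_N=S[t]/\langle t^N\rangle$ are called the
{\bf $N$-th truncations} of~$R$ and~$\Rt$.
\end{definition}

The vertex ring is reduced and 1-dimensional. Its residue field is~$K$ and its
embedding dimension is $\dim_K(V)$.

\begin{proposition}\label{prop:vertex}
Let $\OO$ be the vertex ring of~$\X$, and let $B=\Rt\otimes_R\OO$.
\begin{enumerate}
\item[(a)] The ring $B$ is finite over~$\OO$. We have
$B=\prod_j L_j[t]_{\langle t\rangle}$ and $Q(\OO)=\prod_j L_j(t)$.
\item[(b)] For $N\ge\max\{r_\X,1\}$, the ideal $t^NB$ is contained in~$\OO$,
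and we have $\OO/t^NB=A_N$ and $B/t^NB=B_N$.
\end{enumerate}
\end{proposition}

\begin{proof}
The $K$-vector space $\Rt/R$ has finite dimension, so $B$ is finite over~$\OO$.
Hence every maximal ideal of~$B$ contains $\m B=tB$. Since $B$ is a localization
of $\prod_j L_j[t]$ at elements which are units modulo~$t$, it has the stated
form. The description of $Q(\OO)$ follows from $R_{vt}=S[t,t^{-1}]$. This
proves~(a). To get~(b), we localize the equality $R_{\ge N}=t^N\Rt$ at~$\m$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Absolute Differential Module}\label{sec:absolute}

We keep the setting of Section~\ref{sec:cones}. For a $\QQ$-algebra~$A$, we
abbreviate $\Omega^q_{A/\QQ}$ by $\Omega^q_A$. If $A$ is graded, then $\Omega^1_A$
is graded in such a way that $d$ preserves degrees. The derivation which multiplies
$A_i$ by~$i$ induces the {\bf Euler form} $\epsilon:\Omega^1_A\to A$. For $A=R$,
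it factors through a map $\Omega^1_{R/K}\to R$ which we also call~$\epsilon$.
We let
$$
U\;=\;\Ker(\epsilon:\;\Omega^1_{R/K}\To R).
$$
The facts about differentials relative to~$K$ which we need are contained
in~\cite{KLL}.

\begin{proposition}\label{prop:relative}
Let $R$ be the homogeneous coordinate ring of~$\X$ as above.
\begin{enumerate}
\item[(a)] For $i\ge1$, the space $(\Omega^1_{R/K})_i$ is the cokernel of the map
$(I_\X)_i\to R_{i-1}\otimes_K R_1$ given by taking partial derivatives.
\item[(b)] For $i\ge1$, we have $(\Omega^1_{R/K})_i=dR_i\oplus U_i$ and
$dR_i\cong R_i$.
\item[(c)] The module $U$ is the {\bf Koszul submodule} of $\Omega^1_{R/K}$, i.e.,
it is generated by the elements $x\,dy-y\,dx$ with $x,y\in R_1$.
\item[(d)] We have $U_i=0$ for $i\ge 2r_\X+1$, and $U$ is the torsion submodule
of $\Omega^1_{R/K}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Claim~(a) is the conormal sequence in degree~$i$, and (b) holds because
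$\epsilon\circ d$ is multiplication by~$i$ on~$R_i$. Claim~(c) is \cite{KLL},
Proposition~4.4.a. Claim~(d) follows from ibid., Proposition~4.2, since
$\Omega^1_{S/K}=0$.
\end{proof}

Now we turn to absolute differentials. As $S$ is \'etale over~$K$, we have
$\Omega^1_S=S\otimes_K\Omega^1_K$, and therefore
\begin{equation}\label{eq:split}
\Omega^1_{\Rt}\;=\;\Rt\,dt\;\oplus\;(\Rt\otimes_K\Omega^1_K).
\end{equation}

\begin{proposition}\label{prop:Phi}
Let $\Phi:\Omega^1_R\to\Omega^1_{\Rt}$ be induced by the inclusion
$R\subseteq\Rt$, and let $\Psi:\Omega^1_R\to\Rt\otimes_K\Omega^1_K$ be its second
component with respect to~\eqref{eq:split}.
\begin{enumerate}
\item[(a)] For $\omega\in\Omega^1_R$, we have
$\Phi(\omega)=\epsilon(\omega)\,t^{-1}dt+\Psi(\omega)$.
\item[(b)] The canonical sequence
$0\to R\otimes_K\Omega^1_K\to\Omega^1_R\to\Omega^1_{R/K}\to0$ is exact, and
the restriction of~$\Psi$ to $R\otimes_K\Omega^1_K$ is the inclusion map.
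\item[(c)] The kernel of~$\Phi$ is the torsion submodule $T\Omega^1_R$
of~$\Omega^1_R$.
\end{enumerate}
\end{proposition}

\begin{proof}
Both sides in~(a) are $R$-linear in~$\omega$. For $f=at^i\in R_i$, we have
$\Phi(df)=iat^{i-1}dt+t^i\,da$, and this proves~(a).

In~(b), only exactness on the left is in question. For $f\in R$ and $c\in K$,
we have $\Psi(f\,dc)=f\otimes dc$. Thus the composition of the first map
with~$\Psi$ is the inclusion
$R\otimes_K\Omega^1_K\subseteq\Rt\otimes_K\Omega^1_K$, and (b) follows.

By~\eqref{eq:split}, the module $\Omega^1_{\Rt}$ is free over~$\Rt$, hence
torsion-free over~$R$. Moreover, $\Phi$ becomes an isomorphism after inverting the
non-zerodivisor~$vt$ of Remark~\ref{rem:SV}. These two facts give~(c).
\end{proof}

\begin{definition}
By part~(b) of the proposition, $\Psi$ induces a homogeneous $R$-linear map
$\Omega^1_{R/K}\to(\Rt/R)\otimes_K\Omega^1_K$. Its restriction
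$$
\kappa:\;U\To(\Rt/R)\otimes_K\Omega^1_K
$$
is called the {\bf Kodaira-Spencer map} of~$\X$.
\end{definition}

\begin{proposition}\label{prop:kappa}
Let $\kappa$ be the Kodaira-Spencer map of~$\X$.
\begin{enumerate}
\item[(a)] For $v,w\in V$ and $x=vt$, $y=wt$, the element $\kappa(x\,dy-y\,dx)$
is the residue class of $t^2(v\,dw-w\,dv)$.
\item[(b)] The projection $\Omega^1_R\to\Omega^1_{R/K}$ induces an isomorphism
$T\Omega^1_R\cong\Ker(\kappa)$.
\item[(c)] For $i\ge r_\X$, we have $\Ker(\kappa)_i=U_i$.
\end{enumerate}
\end{proposition}

\begin{proof}
Claim~(a) follows from $\Psi(dx)=t\,dv$ and $\Psi(dy)=t\,dw$.

To prove~(b), let $E$ be the kernel of the Euler form on~$\Omega^1_R$.
Proposition~\ref{prop:Phi}.b gives a commutative diagram with exact rows
$$
\begin{array}{ccccccccc}
0&\to&R\otimes_K\Omega^1_K&\to&E&\to&U&\to&0\\[2pt]
&&\big\|&&\big\downarrow{\scriptstyle\Psi}&&\big\downarrow{\scriptstyle\kappa}\\[2pt]
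0&\to&R\otimes_K\Omega^1_K&\to&\Rt\otimes_K\Omega^1_K&\to&
(\Rt/R)\otimes_K\Omega^1_K&\to&0.
\end{array}
$$
Hence $\Ker(\kappa)\cong E\cap\Ker(\Psi)$. By Proposition~\ref{prop:Phi}.a,c,
this intersection equals $\Ker(\Phi)=T\Omega^1_R$.

Finally, (c) holds because $(\Rt/R)_i=0$ for $i\ge r_\X$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Group $\KK_2$ of a Cone}\label{sec:K2}

In this section we compute the kernel occurring in Geller's conjecture for the
vertex ring of~$\X$. We write $\KK_q$ for Quillen's and $\KK^M_q$ for Milnor's
K-groups. For an ideal~$J$ in a $\QQ$-algebra~$A$, we let
$\Omega^q_{A,J}=\Ker(\Omega^q_A\to\Omega^q_{A/J})$. An inverse system
$\{G_N\}_{N\ge1}$ is regarded as an object of the abelian category of pro abelian
groups. It is zero there if and only if for every~$N$ some transition map
$G_M\to G_N$ vanishes. Ordinary groups are viewed as constant systems.

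We rely on the following known results.

\begin{theorem}\label{thm:known}\quad
\begin{enumerate}
\item[(a)] Let $A=L\oplus J$ be a ring with a subfield~$L$ of characteristic zero
and a nilpotent ideal~$J$. Then $\KK_2(A)=\KK_2^M(A)$, and for $q\ge2$ there is a
functorial isomorphism
$$
\Ker\bigl(\KK^M_q(A)\to\KK^M_q(L)\bigr)\;\cong\;
\Omega^{q-1}_{A,J}\,/\,d\Omega^{q-2}_{A,J}.
$$
\item[(b)] Let $A\subseteq B$ be a finite extension of Noetherian rings, and let
$I\subseteq A$ be an ideal of~$B$. Then there is a long exact Mayer-Vietoris
sequence of pro abelian groups
$$
\cdots\to\KK_q(A)\to\KK_q(B)\oplus\{\KK_q(A/I^N)\}\to\{\KK_q(B/I^N)\}
\to\KK_{q-1}(A)\to\cdots
$$
\item[(c)] For a field~$L$ of characteristic zero, the map
$\KK_3(L[t]_{\langle t\rangle})\to\{\KK_3(L[t]/\langle t^N\rangle)\}$ is an
epimorphism of pro abelian groups.
\item[(d)] If $A$ is a regular local ring which is essentially of finite type over
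a field, then $\KK_q(A)\to\KK_q(Q(A))$ is injective for all $q\ge0$.
\end{enumerate}
\end{theorem}

Part~(a) is due to Bloch~\cite{Blo} for $q=2$ and to Gorchinskiy and
Tyurin~\cite{GT} in general. For $\KK_2=\KK_2^M$, see~\cite{vdK}. Part~(b) is
pro-excision (see~\cite{Mor1} and~\cite{Mor2}), and (d) is \cite{Qui}, \S7,
Theorem~5.11.

Part~(c) is shown in~\cite{Mor1}. The reason is that Goodwillie's theorem
identifies the kernel of $\KK_3(L[t]/\langle t^N\rangle)\to\KK_3(L)$ with a graded
cyclic homology group. Its components of degrees $1,\dots,N-1$ are generated by
symbols, and symbols lift to $L[t]_{\langle t\rangle}$, as do the elements
of~$\KK_3(L)$. The remaining components have degrees $N+1,\dots,2N-1$ and
therefore form a zero pro group.

In the following we let $C_{S/K}=\Ker(\KK_2(K)\to\KK_2(S))$.

\begin{proposition}\label{prop:artinian}
Let $N\ge1$ be such that $U_i=0$ for all $i\ge N$.
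\begin{enumerate}
\item[(a)] We have $\Omega^1_{A_N}=\Omega^1_R/(\Omega^1_R)_{\ge N}$, and
$(\Omega^1_{B_N})_i=(\Omega^1_{\Rt})_i$ for $i<N$.
\item[(b)] There is an isomorphism
$$
\Ker\bigl(\KK_2(A_N)\to\KK_2(B_N)\bigr)\;\cong\;C_{S/K}\oplus T\Omega^1_R.
$$
Under these isomorphisms, the map from level $N+1$ to level~$N$ is the identity.
\end{enumerate}
\end{proposition}

\begin{proof}
First we show~(a). We have
$\Omega^1_{A_N}=\Omega^1_R/(R_{\ge N}\Omega^1_R+R\,dR_{\ge N})$, and the
denominator is zero in degrees $<N$. The same argument applies to~$B_N$. For
$i\ge N$, the denominator contains $R_i\otimes_K\Omega^1_K$ and $dR_i$. Hence
$(\Omega^1_{A_N})_i$ is a quotient of $(\Omega^1_{R/K})_i/dR_i\cong U_i=0$.

To prove~(b), let $A$ be one of the graded rings $A_N$ and~$B_N$, and let
$J=A_{\ge1}$. Then $\Omega^1_{A,J}=(\Omega^1_A)_{\ge1}$. Let $E(A)$ be the kernel
of the Euler form on this module. Since $\epsilon\circ d$ is bijective on~$J$, we
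have $\Omega^1_{A,J}=dJ\oplus E(A)$. Applying Theorem~\ref{thm:known}.a to the
local factors of~$A$, we obtain an isomorphism
$$
\KK_2(A)\;\cong\;\KK_2(A/J)\oplus E(A)
$$
which is functorial for homogeneous maps. So the kernel in~(b) is the direct sum
of $C_{S/K}$ and the kernel of $E(A_N)\to E(B_N)$. By~(a) and the inclusion
$\Ker(\Phi)\subseteq\Ker(\epsilon)$, the second summand is
$\bigoplus_{0<i<N}\Ker(\Phi)_i$. This is all of $\Ker(\Phi)=T\Omega^1_R$, because
$T\Omega^1_R$ embeds into~$U$ by Proposition~\ref{prop:kappa}.b. All these
identifications commute with the transition maps.
\end{proof}

\begin{theorem}\label{thm:kernel}
Let $\X$ be a reduced 0-dimensional subscheme of~$\PP^n$ over a field~$K$ of
characteristic zero, with vertex ring~$\OO$ and Kodaira-Spencer map~$\kappa$. Then
$$
\Ker\bigl(\KK_2(\OO)\to\KK_2(Q(\OO))\bigr)\;\cong\;C_{S/K}\oplus\Ker(\kappa).
$$
\end{theorem}

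\begin{proof}
Let $B$ be as in Proposition~\ref{prop:vertex}. By Theorem~\ref{thm:known}.d, the
group in question is the kernel of $\KK_2(\OO)\to\KK_2(B)$. We apply
Theorem~\ref{thm:known}.b to $\OO\subseteq B$ and $I=t^{r_\X+1}B$. The powers
of~$I$ are cofinal among the ideals $t^NB$, so the pro groups in the sequence are
$\{\KK_q(A_N)\}$ and $\{\KK_q(B_N)\}$.

By Theorem~\ref{thm:known}.c, applied to each~$L_j$, the map
$\KK_3(B)\to\{\KK_3(B_N)\}$ is an epimorphism. Hence the boundary map into
$\KK_2(\OO)$ vanishes, and
$$
0\To\KK_2(\OO)\To\KK_2(B)\oplus\{\KK_2(A_N)\}\To\{\KK_2(B_N)\}
$$
is exact. In other words, $\KK_2(\OO)$ is the fiber product of $\KK_2(B)$ and
$\{\KK_2(A_N)\}$ over $\{\KK_2(B_N)\}$. It follows that
$$
\Ker\bigl(\KK_2(\OO)\to\KK_2(B)\bigr)\;\cong\;
\bigl\{\Ker\bigl(\KK_2(A_N)\to\KK_2(B_N)\bigr)\bigr\}.
$$
By Propositions~\ref{prop:relative}.d and~\ref{prop:artinian}.b, the system on the
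right is constant for $N\ge 2r_\X+1$, with value $C_{S/K}\oplus T\Omega^1_R$.
Now Proposition~\ref{prop:kappa}.b finishes the proof.
\end{proof}

For many schemes the theorem confirms Geller's conjecture.

\begin{example}
Let $\X$ consist of five $K$-rational points on a non-singular conic. By
\cite{KLL}, Example~3.6, we have $r_\X=2$ and $\HF_U:\ 0\ 0\ 3\ 5\ 1\ 0\cdots$.
Thus $\kappa=0$ by Proposition~\ref{prop:kappa}.c, and the kernel on~$\KK_2$ is
isomorphic to~$K^9$.
\end{example}

For a counterexample, $U$ has to vanish from degree~$r_\X$ on, which is about half
of the general bound in Proposition~\ref{prop:relative}.d. In addition, the
coordinates of the points have to involve enough transcendental elements.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Differentials of Self-Associated Schemes}\label{sec:selfass}

Let $m\ge2$, let $S$ be an \'etale $K$-algebra of dimension~$2m$, and let
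$\lambda:S\to K$ be a linear form such that the bilinear form
$(a,b)\mapsto\lambda(ab)$ is non-degenerate.

\begin{definition}
Let $V$ be an $m$-dimensional subspace of~$S$.
\begin{enumerate}
\item[(a)] We call $V$ {\bf Lagrangian} if $\lambda(V^2)=0$.
\item[(b)] We call $V$ {\bf admissible} if $V^2=\Ker(\lambda)$, if $V^3=S$, and if
the Koszul submodule for $R=K[Vt]$ satisfies $U_3=0$.
\end{enumerate}
\end{definition}

The point sets defined by Lagrangian subspaces are classically known as
self-associated (see~\cite{EP}). Notice that admissibility is not affected by
extending the base field.

\begin{proposition}\label{prop:admissible}
Let $V$ be admissible, let $v_0,\dots,v_{m-1}$ be a basis of~$V$, and let
$\X\subseteq\PP^{m-1}$ be the corresponding scheme.
\begin{enumerate}
\item[(a)] The values of $\HF_\X$ are $1,\ m,\ 2m-1,\ 2m,\ 2m,\dots$, and we have
$U=U_2$.
\item[(b)] Assume that the elements
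$\theta_{ij}=(\lambda\otimes1)(v_i\,dv_j-v_j\,dv_i)$ of~$\Omega^1_K$, where $i<j$,
are $K$-linearly independent. Then $\kappa$ is injective.
\end{enumerate}
\end{proposition}

\begin{proof}
The Hilbert function is read off from the definition. By
Proposition~\ref{prop:relative}.c, the module~$U$ is generated in degree two. Hence
$U_3=0$ implies $U=U_2$, and (a) is proved.

To show~(b), let $x_i=v_it$. The elements $x_i\,dx_j-x_j\,dx_i$ with $i<j$ span~$U$
over~$K$. The form~$\lambda$ identifies $(\Rt/R)_2$ with~$K$, and then $\kappa$
maps these elements to the~$\theta_{ij}$ by Proposition~\ref{prop:kappa}.a.
\end{proof}

\begin{remark}
There are no admissible subspaces for $2\le m\le7$. Indeed, if $V^2=\Ker(\lambda)$
and $V^3=S$, then Proposition~\ref{prop:relative}.a,b yields
$$
\dim_K(U_3)\;\ge\;m(2m-1)-\tbinom{m+2}{3}\;=\;\tfrac16\,m(m-1)(8-m).
$$
\end{remark}

The next proposition shows that the first possible value $m=8$ does occur. Its
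scheme consists of the coordinate points of~$\PP^7$ and the rows of the
$8\times8$ Sylvester-Hadamard matrix.

\begin{proposition}\label{prop:Fano}
Let $G=(\mathbb{Z}/2\mathbb{Z})^3$. Let $K^G$ be the algebra of functions $G\to K$,
with its basis of characteristic functions~$\delta_a$, and let $K[G]\cong K^8$ be
the group algebra, with basis elements~$[a]$. On $S=K^G\times K[G]\cong K^{16}$,
define
$$
\lambda_0\bigl(f,\;{\textstyle\sum_a} g_a[a]\bigr)\;=\;
{\textstyle\sum_a} f(a)\;-\;g_0.
$$
Then the span~$V_0$ of the elements $h_a=(\delta_a,[a])$, where $a\in G$, is
admissible with respect to~$\lambda_0$.
\end{proposition}

\begin{proof}
On the primitive idempotents of~$S$, the form~$\lambda_0$ takes the values $1$
and~$-\frac18$. Hence the associated bilinear form is non-degenerate. For
$a\ne b$, we have
$$
h_a^2=(\delta_a,[0]),\quad h_ah_b=(0,[a+b]),\quad
h_a^3=(\delta_a,[a]),\quad h_a^2h_b=(0,[b]).
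$$
Thus $V_0^2$ has dimension $8+7=15$ and equals $\Ker(\lambda_0)$, and $V_0^3=S$.
By Proposition~\ref{prop:relative}.b, it remains to show that
$\dim_K(\Omega^1_{R/K})_3\le16$.

Let $x_a=h_at$. For $c\ne0$, the product $y_c=x_ax_{a+c}$ does not depend on~$a$.
The space~$R_2$ is spanned by the elements $x_b^2$ and~$y_c$. Consequently,
$(\Omega^1_{R/K})_3$ is the sum of the eight subspaces
$$
W_w\;=\;\langle\,x_b^2\,dx_w\mid b\in G\,\rangle_K\;+\;
\langle\,y_{a+w}\,dx_a\mid a\in G,\ a\ne w\,\rangle_K\qquad(w\in G).
$$
We claim that $\dim_K(W_w)\le2$. A monomial in the~$h_a$ is of the form
$h_a^i=(\delta_a,[ia])$, or else equals $(0,[b])$ where $b$ is the sum of its
indices. So the linear relations among the monomials of a given degree are
preserved when all indices are translated by~$w$. Hence $x_a\mapsto x_{a+w}$
defines an automorphism of~$R$. It fixes every~$y_c$ and maps $W_0$ onto~$W_w$.
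Therefore we may assume $w=0$.

Write $\psi_a=y_a\,dx_a$ for $a\ne0$. We regard $G\setminus\{0\}$ as the Fano
plane, whose lines are the sets $\{a,b,c\}$ with $a+b+c=0$. For every such line,
$x_ax_bx_c$ is the same element $e=(0,[0])\,t^3$, and the product rule gives
$$
\psi_a+\psi_b+\psi_c\;=\;de.
$$
Adding these equations for the three lines through~$a$, we get
$2\psi_a+\sum_{b\ne0}\psi_b=3\,de$. Hence $\psi_a$ does not depend on~$a$, and we
call it~$\psi$.

Now let $c\ne0$, and choose a line $\{a,b,c\}$. We differentiate the relation
$x_0x_c=x_ax_b$ and multiply by~$x_c$. The result is
$$
\psi_c+x_c^2\,dx_0\;=\;\psi_a+\psi_b,
$$
so that $x_c^2\,dx_0=\psi$. Altogether, $W_0$ is spanned by $\psi$ and
$x_0^2\,dx_0$, and the claim follows.
\end{proof}

This scheme is defined over~$\QQ$, so its Kodaira-Spencer map is zero. We now
replace it by a generic member of its family.

\begin{assumption}\label{ass:generic}
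Let $K_0$ be a subfield of~$K$, let $f\in K_0[z]$ be a monic separable polynomial
of degree~16, let $S_0=K_0[z]/\langle f\rangle$, and let $S=S_0\otimes_{K_0}K$.
Assume that $(c_{ij})_{0\le i,j\le7}$ is a skew-symmetric matrix over~$K$ whose
28 entries above the diagonal are algebraically independent over~$K_0$.
\end{assumption}

In this situation we let $\lambda(a)$ be the coefficient of~$z^{15}$ when $a\in S$
is written in the basis $1,z,\dots,z^{15}$. We have $\lambda(z^{i+j})=0$ for
$i+j<15$ and $\lambda(z^{i+j})=1$ for $i+j=15$. So the associated bilinear form is
non-degenerate, and $1,z,\dots,z^7$ span a Lagrangian subspace. Hence we can choose
$w_0,\dots,w_7\in S_0$ with $\lambda(z^iw_j)=\delta_{ij}$ and $\lambda(w_iw_j)=0$
for $0\le i,j\le7$. We put
\begin{equation}\label{eq:vi}
v_i\;=\;z^i+\sum_{j=0}^7c_{ij}\,w_j\qquad\text{for } i=0,\dots,7.
\end{equation}

\begin{proposition}\label{prop:generic}
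Under Assumption~\ref{ass:generic}, let $V=\langle v_0,\dots,v_7\rangle_K$ and
$R=K[Vt]$.
\begin{enumerate}
\item[(a)] The subspace~$V$ is admissible.
\item[(b)] The Kodaira-Spencer map is injective. Equivalently, $\Omega^1_R$ is
torsion-free.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $\lambda(v_iv_j)=c_{ij}+c_{ji}=0$, the space~$V$ is Lagrangian. Let
$\mathcal{L}$ be the $K_0$-scheme of Lagrangian subspaces of~$S_0$. Over an
algebraic closure~$\overline{K}_0$, it has two irreducible components, and they are
exchanged by every isometry of determinant~$-1$. Formula~\eqref{eq:vi} identifies
the affine space of skew-symmetric matrices with the open subscheme
of~$\mathcal{L}$ consisting of the complements of $\langle w_0,\dots,w_7\rangle$.
By assumption, $V$ lies over the generic point of this affine space. To prove~(a),
it is therefore enough to show that the admissible subspaces form a dense open
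subset of~$\mathcal{L}$.

For a Lagrangian subspace~$V'$, the maps $\Sym^2(V')\to\Ker(\lambda)$ and
$\Sym^3(V')\to S$ are surjective on an open subset of~$\mathcal{L}$. On this
subset, the spaces $(I_\X)_3$ and $R_2\otimes R_1$ are the fibers of vector bundles.
By Proposition~\ref{prop:relative}.a, the dimension of $(\Omega^1_{R/K})_3$ is upper
semicontinuous there. Hence admissibility is an open condition.

To show density, we work over~$\overline{K}_0$ and identify both $S_0$ and the
algebra of Proposition~\ref{prop:Fano} with $\overline{K}_0^{\,16}$. The forms
$\lambda$ and~$\lambda_0$ are non-zero on all primitive idempotents. Thus there is a
unit~$u$ such that $\lambda_0(a)=\lambda(u^2a)$ for all~$a$. By
Remark~\ref{rem:SV}, the subspace $uV_0$ is admissible with respect to~$\lambda$.
So is its product with the unit $(-1,1,\dots,1)$. Multiplication by this unit is an
isometry of determinant~$-1$. Hence the admissible locus meets both components,
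and (a) follows.

Next we prove~(b). We compute the images of the elements~$\theta_{ij}$ of
Proposition~\ref{prop:admissible} in $\Omega^1_{K/K_0}$. Since $S_0$ is \'etale
over~$K_0$, its elements have differential zero in
$\Omega^1_{S/K_0}=S\otimes_K\Omega^1_{K/K_0}$. In this module we therefore have
$dv_j=\sum_l w_l\otimes dc_{jl}$. As $\lambda(v_iw_l)=\delta_{il}$, the image
of~$\theta_{ij}$ is
$$
dc_{ji}-dc_{ij}\;=\;-2\,dc_{ij}.
$$
In characteristic zero, elements which are algebraically independent over~$K_0$
have linearly independent differentials in $\Omega^1_{K/K_0}$. Thus $\kappa$ is
injective by Proposition~\ref{prop:admissible}.b. The reformulation is
Proposition~\ref{prop:kappa}.b.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Counterexamples to Geller's Conjecture}\label{sec:counter}

In view of Theorem~\ref{thm:kernel} and Proposition~\ref{prop:generic}, we only
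have to arrange that $C_{S/K}=0$. This is clear for $S=K^{16}$. In order to get a
domain, we need $S$ to be a field, and then some care is required in the choice
of~$f$.

\begin{proposition}\label{prop:fields}
Let $k$ be a field of characteristic zero.
\begin{enumerate}
\item[(a)] Let $k'/k$ be a finite extension such that $\KK_2(k)\to\KK_2(k')$ is
injective, and let $c$ be an indeterminate. Then $\KK_2(k(c))\to\KK_2(k'(c))$ is
injective.
\item[(b)] The map $\KK_2(\QQ)\to\KK_2(\QQ(\sqrt[16]{2}))$ is injective.
\item[(c)] Let $z$ be an indeterminate and $u=z^{16}+z$. Then
$\KK_2(k(u))\to\KK_2(k(z))$ is injective.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that a discrete valuation of a field~$F$ has an extension of ramification
index one to a field $F'\supseteq F$. Then the two tame symbols agree
on~$\KK_2(F)$. Hence every element of $\Ker(\KK_2(F)\to\KK_2(F'))$ has trivial tame
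symbol at this valuation. We combine this observation with Milnor's exact sequence
$$
0\To\KK_2(k)\To\KK_2(k(c))\To\bigoplus_{\p}\,(k[c]/\p)^\times\To0,
$$
in which $\p$ runs through the maximal ideals of~$k[c]$
(see \cite{Mil1}, Theorem~2.3).

In~(a), every~$\p$ is unramified in~$k'[c]$. So an element of the kernel lies
in~$\KK_2(k)$, and it is zero because the maps
$\KK_2(k)\to\KK_2(k')\to\KK_2(k'(c))$ are injective.

In~(b), all odd primes are unramified. By \cite{Mil2}, Theorem~11.6, the only
non-trivial element of $\KK_2(\QQ)$ whose tame symbols at all odd primes are trivial
is $\{-1,-1\}$. It stays non-trivial in $\KK_2(\mathbb{R})$, and hence in $\KK_2$
of the real field $\QQ(\sqrt[16]{2})$.

It remains to prove~(c). Let $u_0\in\overline{k}$. A multiple root~$\zeta$ of
$z^{16}+z-u_0$ satisfies $16\zeta^{15}=-1$, and therefore $15\zeta=16u_0$. So there
is at most one such root. It is only a double root, since $16z^{15}+1$ is
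separable. Thus $z^{16}+z-u_0$ has a simple root. This means that above every
maximal ideal of~$k[u]$ there is an unramified maximal ideal of~$k[z]$. Consequently,
the kernel lies in~$\KK_2(k)$, and this group injects into $\KK_2(k(z))$.
\end{proof}

We can now state the main result of the paper.

\begin{theorem}\label{thm:main}
In each of the following cases, $\OO$ is a reduced 1-dimensional local ring of
embedding dimension~8 and multiplicity~16 for which the map
$\KK_2(\OO)\to\KK_2(Q(\OO))$ is injective.
\begin{enumerate}
\item[(a)] Let $(c_{ij})_{0\le i,j\le7}$ be a generic skew-symmetric matrix, let
$K=\QQ(c_{ij})$, let $z=\sqrt[16]{2}$, and let $\OO$ be the localization of the
domain
$$
K\Bigl[\;\bigl(z^i+{\textstyle\sum_{j=0}^7}\,c_{ij}\,z^{15-j}\bigr)\,t
\;\Bigm|\; i=0,\dots,7\;\Bigr]\;\subseteq\;K(z)[t]
$$
at its homogeneous maximal ideal.
\item[(b)] Let $k$ be any field of characteristic zero, and let $\OO$ be the vertex
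ring obtained from Proposition~\ref{prop:generic} for $K_0=k(u)$, $f=z^{16}+z-u$,
and $K=K_0(c_{ij})$. It is a domain which is essentially of finite type over~$k$.
\item[(c)] Let $K$ be any field of transcendence degree at least~28 over~$\QQ$,
for instance $K=\CC$, and let $\OO$ be the vertex ring obtained from
Proposition~\ref{prop:generic} for $K_0=\QQ$ and $f=(z-1)(z-2)\cdots(z-16)$. It is
the local ring at the origin of a union of 16 lines in~$\mathbb{A}^8_K$.
\end{enumerate}
In particular, Geller's conjecture is false.
\end{theorem}

\begin{proof}
Case~(a) is the instance $K_0=\QQ$, $f=z^{16}-2$ of
Proposition~\ref{prop:generic}. Here we may take $w_j=z^{15-j}$, because
$\lambda(z^l)=0$ for $16\le l\le30$.

In all three cases, $V$ is admissible and $\kappa$ is injective by
Proposition~\ref{prop:generic}. The embedding dimension and the multiplicity are
given by Proposition~\ref{prop:admissible}.a. By Theorem~\ref{thm:kernel}, it
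remains to check that $C_{S/K}=0$.

In~(a) and~(b), the polynomial~$f$ is irreducible over~$K_0$. Hence $S=S_0(c_{ij})$
is a field, and $R\subseteq S[t]$ is a domain. The map $\KK_2(K_0)\to\KK_2(S_0)$ is
injective by Proposition~\ref{prop:fields}.b,c. Adjoining the 28 indeterminates one
at a time and using Proposition~\ref{prop:fields}.a, we get $C_{S/K}=0$. In~(c) we
have $S=K^{16}$, and $\KK_2(K)\to\KK_2(S)$ is the diagonal embedding.
\end{proof}

The Artinian Geller Conjecture of~\cite{Kri} concerns a subalgebra~$A$ of a finite
dimensional principal ideal algebra~$B$ over a field of characteristic zero. It
predicts that $A$ is a principal ideal algebra whenever $\KK_2(A)\to\KK_2(B)$ is
injective.

\begin{corollary}\label{cor:AGC}
There is a 24-dimensional local $\CC$-subalgebra~$A$ of
$B=(\CC[t]/\langle t^3\rangle)^{16}$ which has embedding dimension~8 and for which
$\KK_2(A)\to\KK_2(B)$ is injective. Thus the Artinian Geller Conjecture is false.
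\end{corollary}

\begin{proof}
We use the truncations $A=A_3$ and $B=B_3$ in Theorem~\ref{thm:main}.c. The Hilbert
function of~$A$ has the values $1,8,15$. Since $U=U_2$,
Proposition~\ref{prop:artinian}.b applies with $N=3$, and both summands in it are
zero.
\end{proof}

Of the results quoted in Theorem~\ref{thm:known}, this corollary needs only the
case $q=2$ of part~(a).

\begin{remark}
Let $\OO$ be one of the rings in Theorem~\ref{thm:main}.
\begin{enumerate}
\item[(a)] The torsion submodule of $\Omega^1_{\OO/K}$ is $U$, and it has
dimension~28. So torsion in the differentials relative to the residue field, which
is the subject of Berger's conjecture, does not by itself force a kernel on~$\KK_2$.
\item[(b)] In cases (a) and~(b) of the theorem, the normalization of~$\OO$ is a
discrete valuation ring whose residue field has degree~16 over~$K$. In case~(c)
there is no residue field extension, but the curve is reducible. We do not know a
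counterexample which is a domain with algebraically closed residue field.
\end{enumerate}
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Regularity and the Higher K-Groups}\label{sec:higher}

Our counterexamples exist because $\Omega^1_K$ is large enough to accommodate the
Koszul submodule. This suggests passing to a degree in which the differential forms
of~$K$ vanish. In this section $(\OO,\m)$ is an arbitrary reduced 1-dimensional
local ring which is essentially of finite type over a field~$k$ of characteristic
zero, and $K$ is its residue field.

The vector space $D=\Omega^1_\OO\otimes_\OO K$ depends only on $\OO/\m^2$. As this
ring contains a coefficient field, there is an exact sequence
\begin{equation}\label{eq:D}
0\To\m/\m^2\To D\To\Omega^1_K\To0.
\end{equation}
The Dennis trace, followed by the projection from Hochschild homology to
differential forms (see \cite{Lod}, Sections~1.3 and~8.4), gives a functorial
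homomorphism
$$
\tau:\;\KK_q(\OO)\To\KK_q(\OO/\m^2)\To\Lambda^q_K\,D.
$$
It maps a symbol $\{a_1,\dots,a_q\}$ to a non-zero rational multiple of
$\frac{da_1}{a_1}\wedge\cdots\wedge\frac{da_q}{a_q}$. The proof of the next
proposition adapts Morrow's strategy for perfect residue fields in~\cite{Mor1}.

\begin{proposition}\label{prop:higher}
Assume that $\OO$ is not regular and that $K$ has finite transcendence degree~$d$
over~$\QQ$. Then there is an element $\beta\in\KK_{d+2}(\OO)$ which maps to zero in
$\KK_{d+2}(Q(\OO))$ and satisfies $\tau(\beta)\ne0$.
\end{proposition}

\begin{proof}
Let $q=d+2$. We choose $x,y\in\m$ which are linearly independent modulo~$\m^2$, and
units $u_1,\dots,u_d\in\OO$ which lift a transcendence basis of~$K$.
By~\eqref{eq:D}, the symbol $\alpha=\{1+x,1+y,u_1,\dots,u_d\}$ satisfies
$\tau(\alpha)\ne0$.

Let $B$ be the normalization of~$\OO$ and $I\subseteq\m$ the conductor. We claim
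that $\alpha$ maps to zero in $\KK_q(B/I^M)$ for every $M\ge1$. By Cohen's structure
theorem, $B/I^M$ is a product of rings $A=L[t]/\langle t^e\rangle$, where $L$ is a
finite extension of~$K$. Let $J=tA$. Since $1+x$ maps to~$1$ in~$L$, the symbol
defines an element of
$$
\Ker\bigl(\KK^M_q(A)\to\KK^M_q(L)\bigr)\;\cong\;
\Omega^{d+1}_{A,J}\,/\,d\Omega^d_{A,J}.
$$
We have $\Omega^{d+1}_L=0$. Hence $\Omega^{d+1}_{A,J}$ is generated as a group by
the forms $t^{i-1}dt\wedge\gamma$ with $i\ge1$ and $\gamma\in\Omega^d_L$, and such a
form is the differential of $\frac1i\,t^i\gamma$. So the displayed group is zero,
and the claim holds.

By Theorem~\ref{thm:known}.b, there is a number $M\ge2$ with the following property:
if an element of $\KK_q(B)\oplus\KK_q(\OO/I^M)$ maps to zero in $\KK_q(B/I^M)$, then
its image in $\KK_q(B)\oplus\KK_q(\OO/I^2)$ comes from $\KK_q(\OO)$. We apply this
to the pair $(0,\alpha)$ and obtain $\beta\in\KK_q(\OO)$ which vanishes in
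$\KK_q(B)$ and agrees with~$\alpha$ in $\KK_q(\OO/I^2)$. Then $\beta$ vanishes in
$\KK_q(Q(\OO))$, and $\tau(\beta)=\tau(\alpha)\ne0$.
\end{proof}

\begin{theorem}\label{thm:converse}
Let $\OO$ be a reduced 1-dimensional local ring which is essentially of finite type
over a field of characteristic zero.
\begin{enumerate}
\item[(a)] If the residue field has finite transcendence degree~$d$ over~$\QQ$, then
$\OO$ is regular if and only if $\KK_{d+2}(\OO)\to\KK_{d+2}(Q(\OO))$ is injective.
\item[(b)] In general, $\OO$ is regular if and only if $\KK_q(\OO)\to\KK_q(Q(\OO))$
is injective for all $q\ge2$.
\end{enumerate}
\end{theorem}

\begin{proof}
For regular rings, the maps are injective by Theorem~\ref{thm:known}.d. Thus (a)
follows from Proposition~\ref{prop:higher}.

To prove~(b), assume that $\OO$ is not regular. Write $\OO=A_\p$ with a finitely
generated $k$-algebra~$A$. There are a finitely generated subfield $k_0\subseteq k$
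and a finitely generated $k_0$-subalgebra $A'\subseteq A$ such that
$A=A'\otimes_{k_0}k$ and such that $\p'=\p\cap A'$ generates~$\p$. Let
$\OO'=A'_{\p'}$, with maximal ideal~$\m'$ and residue field~$K'$. The map
$\OO'\to\OO$ is flat and local, and $\m'\OO=\m$. Hence $\OO'$ is reduced and
1-dimensional, and $(\m'/\m'^2)\otimes_{K'}K=\m/\m^2$. In particular, $\OO'$ is not
regular.

The field~$K'$ is finitely generated over~$\QQ$. So Proposition~\ref{prop:higher}
provides a number $q\ge2$ and an element $\beta'\in\KK_q(\OO')$ with
$\tau(\beta')\ne0$ which vanishes in $\KK_q(Q(\OO'))$. Let $\beta$ be its image in
$\KK_q(\OO)$. By flatness, $Q(\OO')$ maps to $Q(\OO)$, so $\beta$ vanishes in
$\KK_q(Q(\OO))$. The map $\Omega^1_{K'}\otimes_{K'}K\to\Omega^1_K$ is injective in
characteristic zero. By~\eqref{eq:D}, the map $\Omega^1_{\OO'}\otimes_{\OO'}K\to D$
is then injective as well, and so is its $q$-th exterior power. Therefore
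$\tau(\beta)\ne0$, and hence $\beta\ne0$.
\end{proof}

For $d=0$, part~(a) is Geller's original statement. Theorem~\ref{thm:main}.c shows
that $\KK_{d+2}$ cannot be replaced by~$\KK_2$ when $d\ge28$. We do not know whether
this replacement is possible for $1\le d\le27$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
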